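# All-order Tuning of Curvature Corrections in Multiphase Lattice Boltzmann

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantitative simulations of nucleation and cavitation require control over the curvature dependence of the surface tension. Lulli and Ching recently proposed to tune its first coefficient, the Tolman length, through the forcing stencil of the Shan-Chen model. We show that their parameter multiplies a divergence-free part of the pressure tensor, and we derive the Laplace law that the model obeys. We then construct a force that controls the thermodynamic Tolman length and every higher coefficient at fixed equation of state, structure factor and flat profile. It derives from a free energy that is convex in the density gradient and contains no higher derivatives. A curvature expansion can be realized by such a model if and only if its leading term exceeds half of a reference tension. In particular, the Tolman length can have either sign and any size while the flat interface remains stable. The coefficients are exact for the hydrostatic equation at the customary third order in gradients. Axis-aligned flat interfaces and the linear response are preserved exactly on the lattice. The work is analytical and no simulations are reported.

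## I. Introduction

Boiling, condensation and cavitation start from nuclei only a few interface widths across, often in a moving fluid. A model of these processes must describe both the flow and the thermodynamics of strongly curved interfaces. Nucleation rates depend exponentially on a free-energy barrier, which Classical Nucleation Theory (CNT) computes from the flat surface tension $\sigma_0$ alone. Curvature corrections can remove qualitative failures of that estimate [2].

Let $R$ be the equimolar radius, negative for bubbles, and let $m=d-1$ in $d$ dimensions. The corrections are defined by [3–5]

$$
\sigma(R)\sim\sum_{j\ge0}\frac{\sigma_j}{R^{j}},\qquad \sigma_1=-m\sigma_0\delta,\qquad \sigma_2=\frac{m^2}{2}k+\frac{m(m-1)}{2}\bar k, \tag{1}
$$

where $\delta$ is the Tolman length and $k,\bar k$ are the bending and Gaussian rigidities. The liquid pressure exceeds the gas pressure by

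$$
\Delta P=\frac{m\sigma}{R}+\frac{d\sigma}{dR}=\frac{m\sigma_0}{R}\left[1-\frac{(m-1)\delta}{R}+\dots\right]. \tag{2}
$$

Density functional theory gives $\delta$, $k$ and $\bar k$ for a given functional [5–8]. Matching a simulation to a real fluid poses the converse problem of finding a model with given coefficients.

In the lattice Boltzmann method (LBM), the surface tension of the Shan-Chen (SC) model [9] can be adjusted separately from the density ratio [10,11], and Tolman lengths have been measured [12,13]. Lulli and Ching [1] gave an analytical estimate of $\delta$ and a family of stencils intended to tune it. Their simulations could not reach a change of sign for $d=2,3$, and higher coefficients were not treated.

This paper gives a construction that tunes all the coefficients in Eq. (1), and determines exactly which values it can reach. It also explains why a new force is needed: the parameter of Ref. [1] is absent from the hydrostatic equation.

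Section II recalls the LBM. Section III derives the Laplace law of the SC model and examines the role of the stencil. Section IV introduces the new free energy and computes its coefficients. Section V gives the main theorem, the lattice force and the nucleation barrier, and Sec. VI discusses earlier approaches and limitations.

## II. Lattice Boltzmann

We use the setting of Ref. [1]: D2Q9 or D3Q19 velocities $\boldsymbol\xi_i$ with weights $w_i$ and $c_s^2=1/3$, single-relaxation-time collisions, and Guo forcing [14],

$$
f_i(\mathbf x+\boldsymbol\xi_i,t+1)-f_i(\mathbf x,t)=-\frac1\tau\left(f_i-f_i^{\rm eq}\right)+F_i .
$$

For a fluid at rest with density $n$ under a force $\mathbf F$, one has $f_i^{\rm eq}=w_in$ and $F_i=(1-1/2\tau)\,w_i\,\boldsymbol\xi_i\cdot\mathbf F/c_s^2$. For any $\tau$, steady states at rest obey

$$
\mathbf F=c_s^2\nabla\left(n-\tfrac1{12}\nabla^2n\right)+O(\nabla^5). \tag{3}
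$$

This known third-order balance [11] is derived in Appendix A. The flat profile and coexistence densities of the SC model are normally computed at this order [1,16], and we work at the same order.

## III. Shan-Chen Model

### A. Bulk Physics

With $\tilde G=Gc_s^2<0$ and a stencil of at least fourth-order isotropy, with moments $e_2=1$ and $e_4\ge1/3$, the SC force is

$$
\mathbf F_{\rm SC}=-\tilde G\psi(\mathbf x)\sum_aW(|\mathbf e_a|^2)\,\psi(\mathbf x+\mathbf e_a)\,\mathbf e_a
=-\tilde G\psi\nabla\left(\psi+\tfrac{e_4}{2}\nabla^2\psi\right)+O(\nabla^5). \tag{4}
$$

The bulk pressure is $P_b=c_s^2n+\tilde G\psi^2/2$. As in Ref. [1] we take the pseudopotential of Ref. [15],

$$
\psi=\left(\frac{n}{\varepsilon+n}\right)^{1/\varepsilon},\qquad \varepsilon=\frac{6e_4-2}{6e_4+1},\qquad \psi_n=\frac{\psi^{1+\varepsilon}}{n^2},
$$

with $\psi=e^{-1/n}$ at $\varepsilon=0$. Subscripts $n$ and $s$ denote partial derivatives, and primes denote derivatives along the interface normal.

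Below the critical point, let $U(n)\ge0$ be the excess grand potential density at the coexistence pressure $p_0$. It satisfies $nU_n-U=P_b-p_0$ and vanishes only at $n_g$ and $n_l=n_g+\Delta n$, where $U_{nn}$ takes positive values $K_g$ and $K_l$.

### B. Interface Physics

Insert Eq. (4) in Eq. (3), and replace $c_s^2\nabla n$ by its leading value $-\tilde G\nabla\psi^2/2$ inside the third-order term. The result is $\nabla\cdot\mathsf P_{\rm SC}=0$, with

$$
\mathsf P_{\rm SC}=\left[P_b+\tilde G\left(\bar\beta\,\psi\nabla^2\psi+\bar\alpha|\nabla\psi|^2\right)\right]\mathsf I-\frac{\tilde Ge_4}{2}\left(\nabla\psi\nabla\psi-|\nabla\psi|^2\mathsf I\right).
$$

Here $\bar\beta=(1+6e_4)/12$ and $\bar\alpha=-\varepsilon\bar\beta/2$, in agreement with Refs. [1,16].

We compare this with a variational model. Write $s=|\nabla n|$. A free-energy density $\mathcal L(n,s)$ has chemical potential, measured from coexistence, and pressure tensor

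$$
\mu=\mathcal L_n-\nabla\cdot\left(\frac{\mathcal L_s}{s}\nabla n\right),\qquad
\mathsf P[\mathcal L]=(p_0+n\mu-\mathcal L)\,\mathsf I+\frac{\mathcal L_s}{s}\nabla n\nabla n, \tag{5}
$$

and $\nabla\cdot\mathsf P[\mathcal L]=n\nabla\mu$. For the square-gradient density $\mathcal L_*=U+\kappa(n)s^2/2$,

$$
\mathsf P[\mathcal L_*]=\left[P_b-n\kappa\nabla^2n+\tfrac12(\kappa-n\kappa_n)s^2\right]\mathsf I+\kappa\mathsf T,\qquad \mathsf T=\nabla n\nabla n-s^2\mathsf I .
$$

Using $\psi_{nn}=(1+\varepsilon)\psi_n^2/\psi-2\psi_n/n$, we find

$$
\mathsf P_{\rm SC}=\mathsf P[\mathcal L_*]-(1-g)\kappa\mathsf T,\qquad
\kappa=-\tilde G\bar\beta\,\frac{\psi\psi_n}{n},\qquad g(n)=\frac{2+\varepsilon}{3(\varepsilon+n)}. \tag{6}
$$

The tensor $\mathsf T$ is purely tangential, so the two models share the flat profile

$$
n_0'(z)=-q(n_0),\qquad q=\sqrt{2U/\kappa}.
$$

The liquid lies at $z<0$ and the equimolar surface at $z=0$. We regard functions of $n$ as functions of $z$ through $n_0$, and set $\gamma_*=\kappa q^2=2U$. The two surface tensions are $\sigma_*=\int\gamma_*\,dz$ and $\sigma_{\rm SC}=\int g\gamma_*\,dz$.

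For a curved interface put $c=1/R$ and $r=|R|(1+cz)$. Radial balance reads

$$
P_N'=-\frac{mc}{1+cz}\,g\kappa n'^2,\qquad
P_N=P_b-\frac{n^2}{2}\frac{d}{dn}\left(\frac{\kappa n'^2}{n}\right)-\frac{mc}{1+cz}\,n\kappa n'. \tag{7}
$$

Write $\kappa n'^2/2=U(n)+mc\,\mathcal D(n)+O(c^2)$. At first order, Eq. (7) becomes

$$
\mathcal D-n\mathcal D_n+n\kappa q=\text{const}+\int_{n_g}^ng\kappa q\,d\bar n .
$$

The first-order change of the profile is bounded, so $\mathcal D$ vanishes in both bulk phases. Hence $\mathcal D$ is obtained by two quadratures from

$$
\mathcal D_{nn}=(\kappa q)_n+\frac{(1-g)\kappa q}{n},\qquad \mathcal D(n_g)=\mathcal D(n_l)=0 .
$$

Integrating the first of Eqs. (7), with $|n'|=q+mc\,\mathcal D/(\kappa q)$ as a function of $n$, gives the Laplace law of the SC model:

$$
\Delta P=\frac{m\sigma_{\rm SC}}{R}\left[1-\frac{m\delta_2-\delta_1}{R}+\dots\right],\qquad
\delta_1=-\frac{\int z\,g\gamma_*\,dz}{\sigma_{\rm SC}},\qquad
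\delta_2=-\frac{\int g\,\mathcal D\,dz}{\sigma_{\rm SC}}. \tag{8}
$$

In three dimensions the length measured through Eq. (2) is therefore $2\delta_2-\delta_1$.

If $g$ were equal to one, an integration by parts would give $\delta_1=\delta_2$, the Fisher-Wortis length [6]. Since $g\not\equiv1$, the chemical potential of $\mathcal L_*$ varies across a curved SC interface: $n\mu'=mc(1-g)\kappa n'^2/(1+cz)$. Deviations of pseudopotential droplets from thermodynamics have been seen numerically [17].

### C. The Role of the Stencil

Reference [1] defines $\delta$ as the distance $z_e-z_s$ between the equimolar surface and the centroid of $P_N-P_T$, computed from the lattice pressure tensor. At second order, with $c_{11}-c_{02}=-e_4/2$, that tensor gives

$$
P_N-P_T=\tilde G\left(c_{02}\psi\psi''+c_{11}\psi'^2\right)=g\gamma_*+\tfrac12\tilde Gc_{02}(\psi^2)'' .
$$

The last term is the flat-interface form of $\tfrac12\tilde Gc_{02}(\nabla\nabla-\mathsf I\nabla^2)\psi^2$. This tensor has zero divergence for every density field, so it exerts no force. Taking the first moment,

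$$
z_e-z_s=\delta_1-\frac{\tilde Gc_{02}}{2\sigma_{\rm SC}}\left[\psi^2(n_l)-\psi^2(n_g)\right]. \tag{9}
$$

The estimate in Eq. (41) of Ref. [1] is the second term, and the tuning parameter there is $\hat\delta_0=c_{02}$. It is well known that such first moments depend on the choice of pressure tensor [5,18].

The weights confirm this. In Table IV of Ref. [1], for $|\mathbf e|^2=1,2,4,5,8,9,18$,

$$
\frac{\partial W}{\partial\hat\delta_0}=\left(\tfrac95,\ \tfrac3{10},\ \tfrac9{10},\ -\tfrac65,\ \tfrac34,\ \tfrac1{15},\ -\tfrac1{30}\right).
$$

The axial projections $W(1)+2W(2)+2W(5)$, $W(4)+2W(5)+2W(8)$ and $W(9)+2W(18)$ all have zero derivative. Thus $\hat\delta_0$ changes the reported length of a flat interface without changing any population.

For curved interfaces, $\hat\delta_0$ is varied at fixed moments through sixth order. The force then changes only at order $\nabla^7$, and Eq. (8) is unaffected. Seventh-order terms do act on lattice-scale structure, so this does not contradict the 10% change of nucleation rate measured in Ref. [1]. That change cannot, however, be attributed to the shift in Eq. (9).

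At the present order the stencil enters only through $e_4$, which also sets the flat profile. A different square-gradient free energy would not help either, since the equation of state and the profile fix $\kappa=2U/q^2$.

## IV. Higher-order Tuning

We therefore keep $\kappa$ at small gradients and change the stiffness $\mathcal L_{ss}$ at gradients comparable to those in the interface. For $n_g<n<n_l$ put $v=s/q(n)$ and

$$
\mathcal L(n,s)=U+\gamma_*\int_0^v(v-\bar v)\,\rho(n,\bar v)\,d\bar v,\qquad\text{so that}\qquad \mathcal L_{ss}=\kappa\rho . \tag{10}
$$

At other densities $\mathcal L=\mathcal L_*$. We call the model *admissible* if $\rho$ is smooth and positive, equals one outside a compact subset of $(n_g,n_l)\times(0,\infty)$, and satisfies

$$
\int_0^1v\,\rho(n,v)\,dv=\tfrac12\quad\text{for every }n. \tag{11}
$$

An admissible $\mathcal L$ coincides with $\mathcal L_*$ at small $s$. The equation of state and the structure factor of every uniform state are therefore unchanged. The first integral for a flat interface is

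$$
s\mathcal L_s-\mathcal L=\gamma_*\left(\int_0^v\bar v\rho\,d\bar v-\tfrac12\right)=0 .
$$

Its only root is $v=1$, so the flat profile is still $n_0$. The remaining freedom is carried by

$$
\gamma=\mathcal L(n,q)=q\mathcal L_s(n,q)=\gamma_*\int_0^1\rho\,dv,\qquad
M_j=\gamma_*\,\partial_v^{\,j-2}\rho(n,1)\quad(j\ge2). \tag{12}
$$

We abbreviate $M=M_2>0$.

### A. Surface Tension

The flat tension is $\sigma_0=\int\gamma\,dz$. Comparing Eqs. (11) and (12), and using $v<1$ in the integrals, gives

$$
\gamma>\gamma_*/2. \tag{13}
$$

By convexity $\mathcal L$ lies above its tangent at $s=q$, that is, $\mathcal L\ge\gamma s/q$. Integrate this along lines joining the two phases, as in the classical argument [19]. Every configuration then costs at least $\int_{n_g}^{n_l}\gamma\,dn/q=\sigma_0$ per unit area. The flat interface is a global minimizer in every admissible model.

### B. Tolman Length

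Let $n_\pm$ be the bulk root of $U_n=\mu$, liquid for $z<0$ and gas for $z>0$. The tension at the equimolar surface is

$$
\sigma=\int dz\,(1+cz)^m\left\{\mathcal L(n,s)-U(n_\pm)-\mu\,(n-n_\pm)\right\}. \tag{14}
$$

This expression is stationary in the profile by Eq. (5). It is stationary in $\mu$ by the equimolar condition $\int(1+cz)^m(n-n_\pm)\,dz=0$. A derivative of $\sigma$ with respect to a parameter thus acts only on the explicit dependence. Appendix B shows that the expansion in $c$ exists to all orders and describes actual solutions.

Multiplying the radial form of Eq. (5) by $n'$ gives

$$
\left(\mathcal L-s\mathcal L_s-\mu n\right)'=\frac{mc}{1+cz}\,s\mathcal L_s .
$$

At first order write $n=n_0+mc\,u(z)n_0'$ and $\mu=mc\,\bar\mu$. Then $v=1+mc\,u'$ and $s\mathcal L_s-\mathcal L=mc\,Mu'$, so that $(Mu'+\bar\mu n_0)'=-\gamma$. Since $un_0'$ is bounded, $Mu'$ vanishes at both ends. It follows that $\bar\mu=\sigma_0/\Delta n$ and

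$$
v-1=mc\,\frac DM+O(c^2),\qquad D(z)=\int_z^\infty\gamma\,d\bar z-\bar\mu\,(n_0-n_g). \tag{15}
$$

The braces in Eq. (14) equal $\gamma+mc\,[(\gamma u)'-\bar\mu(n_0-n_\pm)]+O(c^2)$. Therefore

$$
\frac{d\sigma}{dc}=m\int z\gamma\,dz+c\left[m(m-1)\int z^2\gamma\,dz-m^2\left(\int\gamma u\,dz+\bar\mu Z\right)\right]+O(c^2), \tag{16}
$$

where $Z=\int z(n_0-n_\pm)\,dz$ is evaluated at coexistence. Comparison with Eq. (1) gives

$$
\sigma_0=\int\gamma\,dz,\qquad \sigma_0\delta=-\int z\gamma\,dz,\qquad \bar k=\int z^2\gamma\,dz. \tag{17}
$$

These formulas have the same form as in square-gradient theory [6,7], but $\gamma$ is no longer determined by the profile. They are obtained from the free energy and involve no choice of pressure tensor.

### C. Bending Rigidity and Higher Coefficients

Equation (16) also gives $k=-\int\gamma u\,dz-\bar\mu Z$. The equimolar condition at first order is $\int(un_0'-\bar\mu/K_\pm)\,dz=-Z$, where $K_\pm$ is $K_l$ for $z<0$ and $K_g$ for $z>0$.

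Substitute $\gamma=-D'-\bar\mu n_0'$ and integrate by parts. In the tails $D\simeq-\bar\mu(n_0-n_\pm)$ and $un_0'\to\bar\mu/K_\pm$, and the profile decays over the lengths $\ell_{l,g}=\sqrt{\kappa(n_{l,g})/K_{l,g}}$. These limits fix the boundary terms, and

$$
k=\bar\mu^2\left(\frac{\ell_l}{K_l}+\frac{\ell_g}{K_g}\right)-2\bar\mu Z-\int\left(\frac{D^2}{M}-\frac{\bar\mu^2}{K_\pm}\right)dz. \tag{18}
$$

As a check, take $\rho=\kappa=1$ and the quartic potential with profile $n_0=\text{const}-\tanh z$. Then $\bar\mu=2/3$, $K_\pm=4$, $Z=\pi^2/12$ and $D^2/M=\tanh^2z/9$. Equations (17) and (18) return the known values $\bar k=(\pi^2-6)/9$ and $k=-(\pi^2-3)/9$ [7].

Now let $j\ge3$, and take two admissible models with the same $\gamma,M_2,\dots,M_{j-1}$. Their difference is

$$
\Delta\mathcal L=\frac{\Delta M_j}{j!}(v-1)^j+O\!\left((v-1)^{j+1}\right),
$$

and it is supported in a compact range of densities. The linear interpolation between them, with parameter $\theta\in[0,1]$, is admissible and has fixed $D$ and $M$. By stationarity, $\partial_\theta\sigma=\int(1+cz)^m\Delta\mathcal L\,dz$. Inserting Eq. (15) and integrating over $\theta$ gives

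$$
\Delta\sigma_i=0\quad(i<j),\qquad \Delta\sigma_j=\frac{m^j}{j!}\int\Delta M_j\left(\frac DM\right)^jdz. \tag{19}
$$

The coefficient $\sigma_j$ thus depends only on $\gamma,M_2,\dots,M_j$, and its dependence on $M_j$ is affine.

### D. Computing the Stiffness

We next show that the functions in Eq. (12) can be assigned freely, subject to Eq. (13). Let smooth functions $\gamma>\gamma_*/2$, $M>0$, $M_3,M_4,\dots$ be given. Assume that outside one compact interval they take the reference values $\gamma=M=\gamma_*$ and $M_{j\ge3}=0$.

Borel's lemma [20] states that smooth functions of $n$ with a common compact support are the successive $v$-derivatives at $v=1$ of a smooth function $\varphi(n,v)$, which can be taken compactly supported near $v=1$. We use it to choose $\rho_0=e^\varphi$ with the derivatives required by the $M_j$. When finitely many coefficients are tuned, $\varphi$ can be a polynomial in $v-1$ times a cutoff.

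Let $0\le\zeta(v)\le1$ be smooth, positive exactly on $(\eta,1-\eta)$, and equal to one on $[2\eta,1-2\eta]$. Set

$$
\rho=(1-\zeta)\rho_0+\zeta\,e^{\lambda_0(n)+\lambda_1(n)v}. \tag{20}
$$

This function is positive and has the required derivatives at $v=1$. The two remaining conditions are

$$
\int\zeta e^{\lambda_0+\lambda_1v}dv=A_0\equiv\frac{\gamma}{\gamma_*}-\int_0^1(1-\zeta)\rho_0\,dv,
$$

$$
\int v\,\zeta e^{\lambda_0+\lambda_1v}dv=A_1\equiv\frac12-\int_0^1v(1-\zeta)\rho_0\,dv .
$$

As $\eta\to0$, uniformly in $n$, we have $A_0\to\gamma/\gamma_*$ and $A_1/A_0\to\gamma_*/2\gamma$. The latter limit stays in a compact subset of $(0,1)$.

The mean of $v$ under the weight $\zeta e^{\lambda_1v}$ has positive derivative in $\lambda_1$, equal to the variance, and it sweeps the interval $(\eta,1-\eta)$. For small $\eta$ there is therefore a unique smooth $\lambda_1(n)$ for which this mean is $A_1/A_0$. The first condition then fixes $\lambda_0(n)$. Where $\gamma=\gamma_*$ and $\rho_0=1$ the solution is $\lambda_0=\lambda_1=0$, so $\rho$ is admissible. In practice this amounts to one monotone equation per tabulated density.

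## V. Results

### A. Attainable Coefficients

Let $\sigma_*,\delta_*,\bar k_*$ be the coefficients of $\mathcal L_*$. Every admissible model has the equation of state, structure factor and flat profile of $\mathcal L_*$, and a stable flat interface. Its curvature coefficients can be chosen as follows.

**Theorem.**

*(i) An admissible model with coefficients $(\sigma_0,\delta,k,\bar k)$ exists if and only if*

$$
2\sigma_0>\sigma_*,\qquad (2\sigma_0-\sigma_*)(2\bar k-\bar k_*)>(2\sigma_0\delta-\sigma_*\delta_*)^2. \tag{21}
$$

*There is no restriction on $k$.*

*(ii) In any fixed dimension $d\ge2$, a real sequence $\sigma_0,\sigma_1,\sigma_2,\dots$ is the curvature expansion of an admissible model if and only if $\sigma_0>\sigma_*/2$.*

*Proof.* By Eq. (13), $h=2\gamma-\gamma_*$ is positive. By Eq. (17), its first three moments are

$$
h_0=2\sigma_0-\sigma_*,\qquad h_1=\sigma_*\delta_*-2\sigma_0\delta,\qquad h_2=2\bar k-\bar k_* .
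$$

The conditions $h_0>0$ and $h_0h_2>h_1^2$, the second from the Cauchy-Schwarz inequality, are Eq. (21). This proves necessity in both parts.

Conversely, assume Eq. (21). Let $0\le\chi_L(z)\le1$ be a smooth compactly supported cutoff equal to one on $[-L,L]$, and put

$$
h^{(L)}=\left[1-(1-1/L)\chi_L\right]\gamma_*>0 .
$$

Its first three moments tend to zero as $L\to\infty$. For large $L$, the numbers $\tilde h_j=h_j-\int z^jh^{(L)}dz$ therefore still satisfy $\tilde h_0>0$ and $\tilde h_0\tilde h_2>\tilde h_1^2$.

Take a smooth compactly supported $B(z)\ge0$ with mass $\tilde h_0$, mean $\tilde h_1/\tilde h_0$ and variance $\tilde h_2/\tilde h_0-(\tilde h_1/\tilde h_0)^2$. Any fixed bump can be translated and rescaled to do this. Then

$$
\gamma=\tfrac12\left(\gamma_*+h^{(L)}+B\right)
$$

obeys Eq. (13), equals $\gamma_*$ outside a compact interval, and has the required moments.

This choice fixes $D$. Next take $1/M=(1-\theta\chi_{L'})/\gamma_*$ with $\theta<1$. By Eq. (18),

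$$
k=k|_{\theta=0}+\theta\int\chi_{L'}\frac{D^2}{\gamma_*}\,dz .
$$

The integral grows without bound with $L'$, because $D^2/\gamma_*\to\bar\mu^2/K_\pm>0$ in the tails. Every real $k$ is thus reached, and Sec. IV D supplies $\rho$. This proves (i).

For (ii), read $\delta$ from $\sigma_1$, take $\bar k$ large enough for Eq. (21), and choose $k$ to match $\sigma_2$. Fix a nonzero bump $B_0(z)\ge0$ far enough in the gas tail that $D<0$ on its support, and set $M_j=b_jB_0$ for $j\ge3$. By Eq. (19), $\sigma_j$ is affine in $b_j$ with nonzero slope and does not depend on later $b$'s. The $b_j$ can therefore be fixed one after another, and Sec. IV D gives a single admissible model having all of them. ∎

In particular, $\delta$ can take any real value at fixed $\sigma_0$. The original SC tension can be retained whenever $\sigma_{\rm SC}>\sigma_*/2$. This holds near the critical density $n_c=1-\varepsilon/2$, where $\sigma_{\rm SC}/\sigma_*\to g(n_c)=2/3$.

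### B. The Lattice Force

We keep the SC force and its stencil, and add $\mathbf F_+=-\nabla\cdot\mathsf\Pi$ with $\mathsf\Pi=\mathsf P[\mathcal L]-\mathsf P_{\rm SC}$. Define

$$
\Phi=\mathcal L-\mathcal L_*,\qquad Y=s\Phi_s-\Phi,\qquad Q=\frac{\nabla n\cdot(\nabla\nabla n)\cdot\nabla n}{s^2}.
$$

Equations (5) and (6) give

$$
\mathsf\Pi=(n\mu_\Phi+Y)\,\mathsf I+\left[(1-g)\kappa+\frac{\Phi_s}{s}\right]\mathsf T,\qquad
\mu_\Phi=-Y_n-\Phi_{ss}Q-\frac{\Phi_s}{s}\left(\nabla^2n-Q\right). \tag{22}
$$

There is no singularity at $s=0$, since $\Phi$ vanishes nearby. Counting $q$ as one gradient, $\mathbf F_+$ is of third order. The hydrostatic equation becomes $n\nabla\mu=0$, to which the theorem applies.

On the lattice we evaluate $\nabla n$, $\nabla\nabla n$ and the divergence by centred nearest-neighbour differences. The force reaches two sites along each axis. Three properties then hold exactly.

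*Momentum is conserved.* The force is a discrete divergence, so it sums to zero on a periodic lattice.

*The linearized scheme is unchanged.* Near a uniform state $\Phi$ vanishes and $\mathsf T$ is quadratic in the perturbation. Sound modes, linear stability and linear response are those of the SC scheme.

*Flat interfaces are unchanged.* If $n=n(x)$, then $T^{xx}$ and the off-diagonal entries of $\mathsf T$ vanish, and $\nabla^2n=Q$. The only force comes from

$$
\Pi^{xx}=Y-n\,(Y_n+\Phi_{ss}Q).
$$

Suppose first that only $\sigma_0$, $\delta$ and $\bar k$ are tuned, so that $\rho_0=1$. Equation (11) then makes $Y$ and $\Phi_{ss}$ vanish identically for $v>1-\eta$. Hence $\mathbf F_+=0$ on every flat lattice state with $v>1-\eta$ at the sites whose densities are affected by the modification. A well-resolved interface meets this condition, since $v=1$ up to truncation error.

In the general case, take a given flat lattice solution that is strictly monotone across the interface. In $\Phi$, replace $q$ by a smooth positive interpolant $\hat q$ with $\hat q(n)=s$ and $\hat q_n(n)=Q/s$ at the finitely many sites concerned. These data differ from those of $q$ by truncation error only. The identity $Y(n,\hat q(n))=0$ and its derivative, with $Y_s=s\Phi_{ss}$, give $\Pi^{xx}=0$ at every site.

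In both cases the original SC populations remain an exact steady state.

### C. Nucleation Barriers

By Eqs. (2) and (14), the excess grand potential $\Delta\Omega$ of a critical droplet is the stationary value in $R$ of $A\sigma(R)-V\Delta P$, where $A$ and $V$ are its area and volume. For $d=3$,

$$
\Delta\Omega=\frac{16\pi\sigma_0^3}{3\Delta P^2}-\frac{16\pi\sigma_0^2\,\delta}{\Delta P}+4\pi\left(2k+\bar k+\sigma_0\delta^2\right)+\dots \tag{23}
$$

For $j\ge1$, the coefficient $\sigma_j$ first appears in the term $4\pi\sigma_j(\Delta P/2\sigma_0)^{j-2}$. The relation between the two series is therefore triangular and invertible.

By part (ii) of the theorem, the whole expansion of the barrier in $\Delta P$ can be prescribed. The only condition is that its CNT term exceed one eighth of the CNT term of $\mathcal L_*$. For $d=2$ the same argument applies to $\Delta\Omega=\pi\sigma_0^2/\Delta P-2\pi\sigma_0\delta+\dots$.

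## VI. Discussion & Conclusions

The aim of tuning $\delta$ at fixed flat profile is due to Ref. [1], and the tuning of curvature coefficients was raised as future work in Ref. [12]. Several ingredients of our construction also have precedents. Li and Luo [10] added a stress that changes the surface tension without changing the density ratio. Near the flat profile and for $\rho_0=1$, our $\mu_\Phi$ is a density-dependent multiple of the level-set curvature, as in the continuum surface force method [21]. Expansions like those of Secs. IV B and C go back to Refs. [6,7]. Landau and phase-field theories usually introduce curvature energies through second derivatives of the field [22,23].

What is new, to our knowledge, is that the dependence on $|\nabla n|$ alone controls every coefficient while the bulk physics and the flat profile stay fixed, together with the exact range (21). Compared with Ref. [1], the tuned length is the one that enters the Laplace law and the barrier. It takes either sign and any size, and the rigidities and all higher coefficients are controlled as well. Section IV uses only $U$ and $\kappa$, so the theorem also applies to free-energy LBM and to other Navier-Stokes-Korteweg solvers.

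There are three limitations. First, the coefficients are exact for the third-order hydrostatic equation. Curved lattice solutions still carry truncation errors, anisotropy and spurious currents, and extreme targets give $\rho$ sharp features that need a wider interface to be resolved. Second, the stability proved here is that of the free energy, and we have not analysed the nonlinear stability of the time stepping. Third, Eq. (23) is asymptotic and does not fix the barrier near the spinodal. A direct numerical test of the tuning would be to measure $\Delta P$ against the equimolar radius in three dimensions, which requires no pressure tensor inside the interface.

## Appendix A: States at Rest

Put $X_i=\boldsymbol\xi_i\cdot\nabla$ and $\hat\tau=\tau-1/2$. The steady lattice equation gives

$$
(e^{X_i}-1)f_i=\Theta(X_i)\,w_i\left(n+\hat\tau\,\boldsymbol\xi_i\cdot\mathbf F/c_s^2\right),
$$

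where

$$
\Theta(X)=\frac{e^X-1}{1+\tau(e^X-1)}=X-\hat\tau X^2+\left(\hat\tau^2-\tfrac1{12}\right)X^3+\left(\tfrac{\hat\tau}{6}-\hat\tau^3\right)X^4+\dots
$$

The first velocity moment of the left side must equal $\mathbf F$. Fourth-order isotropy of the velocity set yields

$$
\mathbf F=c_s^2\nabla n+3c_s^4\left(\hat\tau^2-\tfrac1{12}\right)\nabla\nabla^2n-\hat\tau^2c_s^2\left(\nabla^2\mathbf F+2\nabla\nabla\cdot\mathbf F\right)+O(\nabla^5).
$$

Substituting $\mathbf F\simeq c_s^2\nabla n$ on the right cancels the $\hat\tau^2$ terms and gives Eq. (3). The zeroth moment must vanish. To fourth order it is $\hat\tau$ times the divergence of Eq. (3), so it imposes no further condition.

## Appendix B: Existence of the Curvature Expansion

Insert $n=\sum_jc^jn_j(z)$ and $\mu=\sum_jc^j\mu_j$ in the radial form of Eq. (5). At order $j$ one obtains $\mathcal Jn_j=\mu_j+r_j$, where $r_j$ depends on lower orders and tends exponentially to constants.

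The linearization $\mathcal J$ about $n_0$ is a Sturm-Liouville operator. Its leading coefficient is $\mathcal L_{ss}>0$, its potential tends to $K_{l,g}>0$, and its bounded kernel is spanned by $n_0'$. A bounded solution exists exactly when $\int(\mu_j+r_j)\,n_0'\,dz=0$, and it too tends exponentially to constants. Since $\int n_0'\,dz=-\Delta n\ne0$, this condition fixes $\mu_j$. The equimolar condition fixes the multiple of $n_0'$ in $n_j$. The series is thus uniquely defined and depends smoothly on the parameters of $\mathcal L$.

To obtain actual solutions, truncate the series at order $N$ and join it smoothly to the exact bulk roots at $|z|\sim|R|^{1/2}$. The residual is uniformly $O(c^{N+1})$. Seek corrections $(y,\nu)$ to $(n,\mu)$, with $y$ radial, bounded in $C^2$ and zero at $z=0$.

The linearized problem has Fredholm index zero, because its potential is positive outside a compact set and we have added one unknown and one condition. Its inverse is bounded uniformly in $R$. If it were not, there would be a sequence with $|R|\to\infty$, $\sup|y|+|\nu|=1$ and right-hand sides tending to zero. On compact $z$-intervals a subsequence would converge to a bounded solution of $\mathcal Jy=\nu$ with $y(0)=0$, which forces $\nu=0$ and $y=0$. Outside a large interval the maximum principle would then give $\sup|y|\to0$, a contradiction.

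The contraction principle now gives an exact solution with $y,\nu=O(c^{N+1})$. It approaches its bulk values exponentially, so its equimolar radius and tension agree with the truncated series up to $O(c^N)$. Since $N$ is arbitrary, Eq. (1) is the asymptotic expansion of actual droplets and bubbles of the hydrostatic equation.

## References

1. M. Lulli and E. S. C. Ching, *Higher-order Tuning of Interface Physics in Multiphase Lattice Boltzmann*, arXiv:2505.23647 (2025).
2. A. Aasen, D. Reguera and Ø. Wilhelmsen, Phys. Rev. Lett. **124**, 045701 (2020).
3. R. C. Tolman, J. Chem. Phys. **17**, 333 (1949).
4. W. Helfrich, Z. Naturforsch. C **28**, 693 (1973).
5. E. M. Blokhuis and A. E. van Giessen, J. Phys.: Condens. Matter **25**, 225003 (2013).
6. M. P. A. Fisher and M. Wortis, Phys. Rev. B **29**, 6252 (1984).
7. E. M. Blokhuis and D. Bedeaux, Mol. Phys. **80**, 705 (1993).
8. P. Rehner, A. Aasen and Ø. Wilhelmsen, J. Chem. Phys. **151**, 244710 (2019).
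9. X. Shan and H. Chen, Phys. Rev. E **47**, 1815 (1993).
10. Q. Li and K. H. Luo, Phys. Rev. E **88**, 053307 (2013).
11. R. Huang and H. Wu, J. Comput. Phys. **327**, 121 (2016).
12. M. Lulli, L. Biferale, G. Falcucci, M. Sbragaglia and X. Shan, Phys. Rev. E **105**, 015301 (2022).
13. S. A. Hosseini, B. Dorschner and I. V. Karlin, J. Fluid Mech. **953**, A4 (2022).
14. Z. Guo, C. Zheng and B. Shi, Phys. Rev. E **65**, 046308 (2002).
15. M. Sbragaglia and X. Shan, Phys. Rev. E **84**, 036703 (2011).
16. X. Shan, Phys. Rev. E **77**, 066702 (2008).
17. Q. Li and K. H. Luo, Appl. Therm. Eng. **72**, 56 (2014); L. E. Czelusniak *et al.*, arXiv:2403.11167.
18. P. Schofield and J. R. Henderson, Proc. R. Soc. Lond. A **379**, 231 (1982).
19. L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).
20. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), Theorem 1.2.6.
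21. J. U. Brackbill, D. B. Kothe and C. Zemach, J. Comput. Phys. **100**, 335 (1992).
22. S. Prestipino, A. Laio and E. Tosatti, Phys. Rev. Lett. **108**, 225701 (2012).
23. Q. Du, C. Liu and X. Wang, J. Comput. Phys. **198**, 450 (2004); A. Song, arXiv:2103.04856.
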